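\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\begin{center}
{\bf Applying the DFT to an arbitrary H\'enon orbit:\\ one quiet frequency band forces convergence to a cycle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}
The discrete Fourier transform (DFT) is applied to an arbitrary bounded orbit of the H\'enon mapping, for every $A$ and every $0<|B|<1$. It is proved that only two behaviours occur. Either the orbit converges to a cycle, and its DFT stays bounded away from finitely many frequencies, or the energy of the DFT tends to infinity in every frequency band, however narrow. Nothing is assumed about hyperbolicity, entropy or the initial condition, and the result holds for all area-contracting $C^2$ diffeomorphisms of the plane. In particular, every invariant measure that is not carried by periodic points has a power spectrum of full support.

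\section{Introduction}

The DFT was proposed as a detector of the order-chaos transition of the H\'enon mapping by Fadragas, Orozco-Morales and Lorenzo-Ginori \cite{FOL}. For $B=0.3$ they observed that the spectra of computed orbits become irregular where the estimated largest Lyapunov exponent (LLE) becomes positive. Their evidence is numerical. It leaves open what a spectrum with quiet bands implies about an orbit.

Gottwald and Melbourne \cite[Theorem 1.5]{GM} give a rigorous spectral dichotomy for two classes of attractors. The power spectrum vanishes almost everywhere for periodic and quasiperiodic sinks, and it is typically bounded away from zero for attractors modelled by a Young tower with exponential tails. That typical attractors belong to these classes is a conjecture. Deciding the nature of a given attractor is hard: Galias and Tucker \cite{GT} found sinks extremely close to the classical values $A=1.4$, $B=0.3$.

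De Carvalho, Lyubich and Martens \cite{CLM} described the attractor at the end of the period-doubling cascade for small Jacobian. It is a Cantor set with zero LLE and belongs to neither class. Crovisier, Pujals and Tresser \cite{CPT} described the zero entropy H\'enon mappings for $|B|<1/4$, a range that does not contain $B=0.3$.

Szeg\H o and Helson proved that a sequence with finitely many values and a gap in its spectrum is periodic. Borichev, Sodin and Weiss \cite{BSW} present these theorems and extend them to stationary processes with a uniformly discrete set of values. The discreteness is essential in those arguments, and a H\'enon series does not have it.

Breuer and Simon \cite{BS} related natural boundaries of power series to the limits of shifts of their coefficients. Baladi, Marmi and Sauzin \cite{BMS} applied this to piecewise expanding unimodal maps, using distinct orbits with the same future; see also \cite{ST}. We borrow from these works the passage to the $\omega$-limit set. An invertible map, however, has no such pairs of orbits.

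Our purpose is to obtain a spectral dichotomy that needs no hypothesis on the attractor. We show that a bounded orbit whose DFT has bounded energy in a single band converges to a cycle (Theorem \ref{main}). To our knowledge, no theorem of Szeg\H o type covering all bounded orbits of the H\'enon family was available.

The main difficulty lies in aperiodic minimal sets, which may have zero exponents and no asymptotic pairs. The new tool is Proposition \ref{flat}. Roughly, the distance between two band-limited orbits cannot change by a power of itself unless it passes through a continuum of exponential rates. Area contraction forbids such a continuum. This produces a dominated splitting, which a theorem of Pujals and Sambarino \cite{PS} then excludes.

\section{Methods and Materials}

\subsection{The discrete-time series and their gaps}

We identify the plane with $\C$. A \emph{dissipative map} is a $C^2$ diffeomorphism $f$ of the plane onto an open subset of the plane, with $|\det Df|<1$ everywhere. The H\'enon series is
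\begin{equation}\label{henon}
x_{n+1}=1-Ax_n^2+Bx_{n-1},\qquad A\in\R,\quad 0<|B|<1 .
\end{equation}
The points $z_n=x_n+ix_{n-1}$ form an orbit of a dissipative map with Jacobian $-B$.

A \emph{band} is a nonempty open arc $I\subset\R/2\pi\Z$. For $c\in\ell^1(\Z)$ and a bounded sequence $a$, put $\hat c(\omega)=\sum c_ne^{-in\omega}$ and $(c*a)_n=\sum_kc_ka_{n-k}$. One-sided sequences are extended by zero.

A bounded two-sided sequence $a$ \emph{has the gap} $I$ if $c*a=0$ whenever $\hat c\in C_c^\infty(I)$. Equivalently, the distribution $\sum a_ne^{-in\omega}$ vanishes on $I$. A compact set $K$ with $f(K)=K$ has the gap $I$ if $(f^nz)_{n\in\Z}$ has it for every $z\in K$.

\begin{lemma}\label{limit}
Let $(z_n)_{n\ge0}$ be a bounded orbit. If $(c*z)_n\to0$ as $n\to+\infty$ for some nonzero $c\in\ell^1(\Z)$, then its $\omega$-limit set $\Omega$ has a gap.
\end{lemma}

\begin{proof}
Each two-sided orbit $a$ in $\Omega$ is a bounded pointwise limit of shifts of $(z_n)$, so $c*a=0$. Choose a band $I$ on whose closure $\hat c\ne0$. By the local form of Wiener's lemma, every $c'$ with $\hat c'\in C_c^\infty(I)$ equals $c''*c$ for some $c''\in\ell^1$. Hence $c'*a=0$.
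\end{proof}

The next fact is classical.

\begin{lemma}\label{expo}
If $\delta$ has a gap and $|\delta_n|\le Ce^{-\lambda n}$ for $n\ge0$, with $\lambda>0$, then $\delta=0$.
\end{lemma}

\begin{proof}
Given $m$, take $c$ with $c_m\neq0$ and $\hat c$ smooth and supported near $0$. If the support is small, $(c_n\delta_n)$ still has a gap. The function $\sum c_n\delta_n\zeta^n$ is holomorphic in $1<|\zeta|<e^\lambda$, continuous up to the unit circle, and zero on an arc. So it vanishes identically, and $\delta_m=0$.
\end{proof}

\begin{lemma}\label{cycle}
Let $(z_n)_{n\geq 0}$ be a bounded orbit of a dissipative map, with $\omega$-limit set $\Omega$.
\begin{enumerate}
\item[(a)] If it converges to a cycle of period $p$, then $\sum_n|z_{n+2p}-z_n|<\infty$.
\item[(b)] If $\Omega$ has a gap and contains a periodic point, then the orbit converges to a cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
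Let $o\in\Omega$ have period $p$, and put $g=f^{2p}$. If both multipliers have modulus less than $1$, both statements are clear. Otherwise the eigenvalues of $Dg(o)$ satisfy $0<\lambda<1\le\lambda'$. The centre-unstable manifold and the strong stable foliation \cite[\S5]{HPS} give continuous coordinates $(u,v)$ centred at $o$ with these properties:
\begin{itemize}
\item $u\circ g=h\circ u$, with $h$ continuous and strictly increasing;
\item $|v\circ g|\le\theta|v|$, with $\theta<1$;
\item $\{v=0\}$ is a $C^1$ arc, and the Euclidean distance from $(u,v)$ to $(u,0)$ is at most $C|v|$.
\end{itemize}
Let $U=[-r,r]^2$ be a small box in these coordinates. Along a $g$-orbit that stays in $U$, the coordinate $u$ is monotone and $v$ decays exponentially. Such an orbit therefore has summable steps and converges to a fixed point of $g$. This proves (a).

For (b), choose $i$ such that $\zeta_n=g^n(z_i)$ accumulates on $o$. It suffices to show that $\zeta_n$ eventually stays in $U$. If not, there are times $n_k\to\infty$ with $\zeta_{n_k-1}\notin U$ and $\zeta_{n_k},\dots,\zeta_{n_k+k}\in U$. We may assume $\zeta_{n_k}\to\zeta=(u_0,v_0)\in\Omega$. The forward $g$-orbit of $\zeta$ stays in $U$. There are three cases.

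Suppose $h(u_0)=u_0$ and $v_0=0$. Then $\zeta$ is fixed, so $\zeta_{n_k-1}\to\zeta$. Hence $u_0=\pm r$, and $u(\zeta_{n_k-1})$ lies beyond $u_0$ for large $k$. Since $h$ is increasing, $u(\zeta_{n_k})$ also lies beyond $u_0$. This contradicts $\zeta_{n_k}\in U$.

Suppose $h(u_0)=u_0$ and $v_0\ne0$. Then $g^n\zeta$ converges exponentially to the fixed point $(u_0,0)\in\Omega$. The difference of the two $f$-orbits contradicts Lemma \ref{expo}.

Suppose $h(u_0)\ne u_0$. Let $J$ be the open interval between $u_0$ and $\lim h^n(u_0)$. The open set $J\times(-r,r)\subset U$ is mapped into itself by $g$ and contains $g\zeta$. So $\zeta_n$ enters it and never leaves $U$, again a contradiction.
\end{proof}

\subsection{Determining the Lyapunov exponents on a set with a gap}

Let $f$ be dissipative and let $K=f(K)$ be a compact set with a gap. Put $b=\max_K|\det Df|<1$. Let $L\ge2$ be a bi-Lipschitz constant of $f$ on a closed disc containing $K$ in its interior. Given $z\in K$ and points $z^j\in K\setminus\{z\}$ tending to $z$, write
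\[
\delta^j_n=f^nz^j-f^nz,\qquad \ell_j(n)=\log|\delta_n^j|,\qquad T_j=-\ell_j(0)\to\infty .
\]

\begin{proposition}\label{flat}
Let $\Lambda\subset\R$ be a closed set having $0$ as an isolated point. Assume one of the following:
\begin{enumerate}
\item[(i)] $z$ is generic, in both time directions, for an ergodic measure whose Lyapunov exponents lie in $\Lambda$;
\item[(ii)] the Lyapunov exponents of all ergodic measures on $K$ lie in $\Lambda$.
\end{enumerate}
Then $\ell_j(\lfloor tT_j\rfloor)-\ell_j(0)=o(T_j)$ for every $t\in\R$.
\end{proposition}

The proof is in the Appendix. We also use two published theorems.

\emph{Sacker--Sell and Selgrade} \cite{SS,Sel}. Consider a continuous invertible linear cocycle over a minimal homeomorphism of a compact metric space. If no nonzero vector has a bounded two-sided orbit, then the bundle splits continuously into a uniformly contracted and a uniformly expanded invariant subbundle.

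\emph{Pujals--Sambarino} \cite[Theorem B]{PS}. Consider a compact invariant subset of the nonwandering set of a $C^2$ diffeomorphism of a compact surface. Suppose that it has a dominated splitting and that its periodic points are hyperbolic saddles. Then it is the union of a hyperbolic set and finitely many periodic simple closed curves, on which the return maps are conjugate to irrational rotations.

\begin{proposition}\label{minimal}
A compact minimal set $K$ with a gap is a cycle.
\end{proposition}

\begin{proof}
Suppose that $K$ is infinite. Then it has no periodic points and no isolated points, so a sequence $z^j$ exists for each $z\in K$. Put $e_j=\delta_0^j/|\delta_0^j|$.

\emph{Step 1: linearization.} Taylor's formula gives $|\delta^j_{n\pm1}-Df^{\pm1}(f^nz)\delta^j_n|\le C|\delta^j_n|^2$. Also $L^{-|n|}\le|\delta^j_n|/|\delta_0^j|\le L^{|n|}$. By induction,
\[
|\delta^j_n-Df^n(z)\delta^j_0|\le CL^{2|n|}|\delta_0^j|^2\le CL^{3|n|}e^{-T_j}|\delta_n^j| .
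\]
Put $t_0=1/(4\log L)$. Whenever Proposition \ref{flat} applies at $z$, we obtain
\begin{equation}\label{F}
\log\big|Df^{\lfloor tT_j\rfloor}(z)e_j\big|=o(T_j)\qquad\text{for }|t|\le t_0 .
\end{equation}

\emph{Step 2: the LLE is zero.} Let $\mu$ be an ergodic measure on $K$, with exponents $\lambda_1\ge\lambda_2$. Then $\lambda_1+\lambda_2\le\log b$, so $\lambda_2<0$. Take $z$ generic in both directions and Oseledets regular. Case (i), with $\Lambda=\{0,\lambda_1,\lambda_2\}$, gives \eqref{F}. This excludes $\lambda_1<0$.

If $\lambda_1>0$, write $e_j=\alpha_je^s+\beta_je^u$ in a unit Oseledets basis at $z$. The coefficients are bounded, and one of them has modulus at least $1/2$. So $|Df^n(z)e_j|$ grows exponentially in one time direction, at a rate independent of $j$. This contradicts \eqref{F}. Hence $\lambda_1=0$ and $\lambda_2\le\log b$.

Case (ii) now applies with $\Lambda=\{0\}\cup(-\infty,\log b]$. Thus \eqref{F} holds at \emph{every} $z\in K$.

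\emph{Step 3: there is no critical direction.} This notion is adapted from \cite{PRH,CP}. Suppose that a unit vector $v$ at some $z\in K$ satisfies
\begin{equation}\label{crit}
|Df^n(z)v|\le Cb^{n/2}\qquad\text{for all }n\in\Z .
\end{equation}
Let $-m=\lfloor-t_0T_j\rfloor$. Since $|\det Df^{-m}(z)|\ge b^{-m}$, relations \eqref{F} and \eqref{crit} give
\[
|v\wedge e_j|\le b^m\,|Df^{-m}(z)v|\,|Df^{-m}(z)e_j|\le b^{m/2}e^{o(T_j)} .
\]
So $e_j$ lies within $b^{m/2}e^{o(T_j)}$ of $v$ or of $-v$. Choose $0<t<t_0$ with $L^tb^{t_0/2}<1$, and let $n=\lfloor tT_j\rfloor$. Then
\[
|Df^n(z)e_j|\le Cb^{n/2}+L^nb^{m/2}e^{o(T_j)} .
\]
This is exponentially small in $T_j$, which contradicts \eqref{F}.

\emph{Step 4: conclusion.} By Step 3, the cocycle $b^{-1/2}Df$ has no nonzero bounded orbit over $K$. It is therefore uniformly hyperbolic. By Step 2 it has exponents of both signs, so both subbundles are lines. They form a dominated splitting for $Df$.

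Extend $f$ from a large closed disc to a $C^2$ diffeomorphism of the sphere \cite{Pal}, and apply the theorem of Pujals and Sambarino. By Step 2, $K$ is not a hyperbolic set of $f$. So it contains a Jordan curve invariant under an iterate of $f$. That iterate maps the interior of the curve onto itself, which is impossible since it decreases area.
\end{proof}

\subsection{Application of the DFT: the energy in a band}

For a record $a_0,\dots,a_{N-1}$ and $\omega_k=2\pi k/N$, $0\le k<N$, define
\[
X_N[k]=\sum_{n=0}^{N-1}a_ne^{-in\omega_k},\qquad W_N(I)=\frac1N\sum_{\omega_k\in I}|X_N[k]|^2 .
\]
Thus $W_N(I)$ is the part of the energy $\sum_{n<N}|a_n|^2$ that lies in $I$.

\begin{lemma}\label{energy}
If $\hat c\in C_c^\infty(I)$, there is a constant $C$ such that, for every bounded $(a_n)_{n\ge0}$ and every $N$,
\[
\Big(\sum_{m=0}^{N-1}|(c*a)_m|^2\Big)^{1/2}\le\|\hat c\|_\infty W_N(I)^{1/2}+C\|a\|_\infty .
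\]
\end{lemma}

\begin{proof}
Let $a^N$ be the $N$-periodic extension of the record. The DFT of $c*a^N$ is $\hat c(\omega_k)X_N[k]$. Parseval's identity gives
\begin{equation}\label{pars}
\sum_{m=0}^{N-1}|(c*a^N)_m|^2\le\|\hat c\|_\infty^2W_N(I).
\end{equation}
For $0\le m<N$,
\[
|(c*a^N)_m-(c*a)_m|\le2\|a\|_\infty\sum_{|n|>\min(m,N-1-m)}|c_n| .
\]
Since $c$ decays rapidly, the $\ell^2$ norm of these errors is at most $C\|a\|_\infty$.
\end{proof}

\subsection{Results}

In the next two statements the observed signal is $a_n=z_n\in\C$. For the H\'enon mapping it may also be the real series $a_n=x_n$.

\begin{theorem}\label{main}
Let $(z_n)_{n\ge0}$ be a bounded orbit of a dissipative map, for instance of \eqref{henon}. Exactly one of the following holds.
\begin{enumerate}
\item[(I)] \emph{Ordered case.} The orbit converges to a cycle, of period $p$ say, and there is a constant $C$ such that
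\[
|X_N[k]|\le\frac{C}{|\sin p\omega_k|}\qquad\text{for all $N$ and $k$.}
\]
\item[(II)] \emph{Broadband case.} For every band $I$, $W_N(I)\to\infty$ as $N\to\infty$. No nonzero $c\in\ell^1(\Z)$ satisfies $(c*a)_n\to0$ as $n\to+\infty$. The unit circle is a natural boundary of $\sum_{n\ge0}a_n\zeta^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that the orbit converges to a cycle of period $p$. Up to at most $4p$ bounded terms,
\[
(1-e^{-2ip\omega})\sum_{n=0}^{N-1}a_ne^{-in\omega}\quad\text{equals}\quad\sum_{n=2p}^{N-1}(a_n-a_{n-2p})e^{-in\omega}.
\]
Lemma \ref{cycle}(a) gives the bound in (I). In particular, $W_N(I)$ is bounded when $\bar I$ contains no multiple of $\pi/p$, so (II) fails.

Suppose now that the orbit does not converge to a cycle, and that $(c*a)_n\to0$ for some nonzero $c\in\ell^1$. Then $(c*z)_n\to0$; for $a_n=x_n$ this follows from $z_n=x_n+ix_{n-1}$. By Lemma \ref{limit}, the $\omega$-limit set has a gap. It contains a minimal set, which is a cycle by Proposition \ref{minimal}. This contradicts Lemma \ref{cycle}(b). So no such $c$ exists.

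Given $I$, choose $c\ne0$ with $\hat c\in C_c^\infty(I)$. Then $\sum_{m\ge0}|(c*a)_m|^2=\infty$, and Lemma \ref{energy} gives $W_N(I)\to\infty$.

Finally, suppose that $G(\zeta)=\sum a_n\zeta^n$ continues analytically across $\{e^{-i\omega}:\omega\in I\}$. Then
\[
(c*a)_m=\frac1{2\pi}\int_I\hat c(\omega)G(e^{-i\omega})e^{im\omega}\,d\omega\longrightarrow0,
\]
which has been excluded.
\end{proof}

The \emph{power spectrum} of a compactly supported invariant probability $\mu$ is the measure $\rho$ defined by $\int a_n\bar a_0\,d\mu=\int e^{in\omega}d\rho(\omega)$.

\begin{corollary}\label{meas}
If $\mu$ is not carried by periodic points, then $\rho(I)>0$ for every band $I$. Every bounded orbit generic for $\mu$ satisfies $\liminf W_N(I)/N\ge\rho(I)$.
\end{corollary}

\begin{proof}
We have $\int|(c*a)_0|^2d\mu=\int|\hat c|^2d\rho$. If $\rho(I)=0$, take $c\ne0$ with $\hat c\in C_c^\infty(I)$. Then $c*a=0$ almost surely. By Theorem \ref{main}, almost every orbit converges to a cycle, and by Poincar\'e recurrence almost every point is periodic.

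Along a generic orbit, $\frac1N\sum_{m<N}|(c*a)_m|^2\to\int|\hat c|^2d\rho$. Apply Lemma \ref{energy} and let $\hat c\geq 0$ increase to the indicator function of $I$.
\end{proof}

\begin{corollary}\label{lle}
For Lebesgue almost every $z_0$ with bounded orbit, if $\liminf W_N(I)<\infty$ for some band $I$, then $\limsup\frac1n\log\|Df^n(z_0)\|\le0$.
\end{corollary}

\begin{proof}
The orbit converges to a cycle. If the upper limit is positive, this cycle has a multiplier of modulus greater than $1$, so it is a hyperbolic saddle. There are at most countably many saddles, and their stable manifolds have zero area.
\end{proof}

The last statement concerns finite records and is uniform in the control parameter.

\begin{corollary}\label{finite}
Fix $0<|B|<1$, a band $I$, and $M,\varepsilon>0$. There is an integer $Q$ with the following property. Let $x_0,\dots,x_{N-1}\in[-M,M]$ satisfy \eqref{henon} with $|A|\le M$. If $N\ge Q^2$ and $W_N(I)\le N/Q$, then for some $1\le q\le Q$,
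\[
\frac1N\sum_{n=0}^{N-q-1}|x_{n+q}-x_n|<\varepsilon .
\]
\end{corollary}

\begin{proof}
Otherwise take a counterexample for each $Q$. Let $\mu_Q$ be the uniform measure on the $N$ shifts of its periodic extension, in $[-M,M]^{\Z}$. Along a subsequence, $A\to A_*$ and $\mu_Q\to\mu$. The measure $\mu$ is shift invariant and is carried by solutions of \eqref{henon} with $A=A_*$. By \eqref{pars}, its power spectrum vanishes on $I$.

By Corollary \ref{meas}, $\mu$ is carried by periodic sequences. Hence $\int|x_q-x_0|\,d\mu<\varepsilon$ for $q=m!$ with $m$ large. The same inequality holds for $\mu_Q$ when $Q$ is large in the subsequence, a contradiction.
\end{proof}

\section{Discussion}

Theorem \ref{main} identifies the transition that the filling of the amplitude spectrum detects: the loss of asymptotic periodicity. The gaps cannot close in one part of the spectrum and stay open in another. Any band chosen in advance decides the question, since the orbit is ordered exactly when some sub-band has bounded energy.

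Corollary \ref{lle} proves one direction of the agreement with the LLE observed in \cite{FOL}, for every $A$. The broadband case does not imply a positive LLE. The invariant measure on the Cantor attractor of \cite{CLM} has zero LLE, and its power spectrum has full support by Corollary \ref{meas}.

Neither area contraction nor the dimension can simply be dropped. An irrational rotation of the plane preserves area and has aperiodic orbits with a single spectral line. Its product with a contraction of the line contracts volume in $\R^3$ and has the same orbits.

The results do not locate the transition at $B=0.3$, so they neither confirm nor refute the numerical value $A=1.0532$ of \cite{FOL}. The integer $Q$ in Corollary \ref{finite} is not effective. Where a Young tower is known to exist, \cite{GM} gives finer information on the spectral density.

\section{Conclusions}

For every dissipative H\'enon mapping, a bounded orbit either converges to a cycle or puts unbounded energy into every frequency band. This covers strange attractors, the Cantor attractors at the boundary of chaos, and orbits without asymptotic statistics. One band of bounded energy is therefore a rigorous criterion of order.

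\section{Appendix}

We prove Proposition \ref{flat}. Here $w=x+iy$ is a complex variable and $\HH=\{y>0\}$. Call an entire function $E$ \emph{admissible} if it has no zeros in $\HH$ and
\begin{equation}\label{mono}
|E(x\pm iy)|\le|E(x+iy')|\qquad\text{for }0\le y\le y'.
\end{equation}
For such a function put $V=\log|E|$ and
\[
\Phi=iE'/E=V_y+iV_x .
\]
Then $\Phi$ is holomorphic in $\HH$ and $\Re\Phi\ge0$.

\begin{lemma}\label{interp}
For each band $I$ there are $\sigma<\pi$ and $C$ with the following property. If $\delta$ has the gap $I$ and $\delta_0\neq0$, there is an admissible $E$ with $|E(n)|=|\delta_n|$ for $n\in\Z$ and $|E(w)|\le C\|\delta\|_\infty e^{\sigma|y|}$.
\end{lemma}

\begin{proof}
After multiplying $\delta_n$ by $e^{i\theta n}$, we may assume that the gap contains $\{\sigma'<|\omega|\le\pi\}$, with $0<\sigma'<\pi$. Take $\sigma\in(\sigma',\pi)$ and $\chi\in C_c^\infty(-\sigma,\sigma)$ equal to $1$ near $[-\sigma',\sigma']$. Put
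\[
k(w)=\frac1{2\pi}\int\chi(\omega)e^{i\omega w}d\omega,\qquad F(w)=\sum_n\delta_nk(w-n).
\]
Then $F$ is entire and $|F(w)|\le C\|\delta\|_\infty e^{\sigma|y|}$. Since $1-\chi$ is supported in the gap, $F(n)=\delta_n$.

We use two classical facts \cite[Appendix V and Chapter V]{Lev}. By Akhiezer's factorization theorem, an entire function of exponential type at most $2\sigma$, bounded and nonnegative on $\R$, equals $|E|^2$ on $\R$, where $E$ has type at most $\sigma$ and no zeros in $\HH$. Apply this to $F(w)\overline{F(\bar w)}$. Since $E$ is bounded on $\R$, Cartwright's formula gives
\[
E(w)=E(0)e^{i\gamma w}\lim_{r\to\infty}\prod_{|w_k|<r}(1-w/w_k),\qquad\gamma\in\R,
\]
and the product has the same type in the upper and lower half-planes. Dropping $e^{i\gamma w}$ therefore neither increases the type nor changes $|E|$ on $\R$. Each remaining factor satisfies \eqref{mono}, because $\Im w_k\le0$. The growth bound follows from the Phragm\'en--Lindel\"of principle.
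\end{proof}

The next lemma says that, where $\Phi$ is nearly constant and $\Re\Phi<\pi$, the samples grow at the rate $\Im\Phi$. The Gaussian factor in its proof is a standard device of sampling theory \cite{SchS}.

\begin{lemma}\label{local}
Let $E_k$ be admissible and nonzero on $\Z$, with $L^{-1}\le|E_k(n+1)/E_k(n)|\le L$ for $n\in\Z$. Let $x_k\in\R$ and $R_k\to\infty$. Suppose that $\Phi_k(x_k+R_k\zeta)$ converges, locally uniformly in $\HH$, to a constant $\kappa+is$ with $\kappa<\pi$. Then, for every $t\in\R$,
\[
\frac1{R_k}\log\left|\frac{E_k(\lfloor x_k+tR_k\rfloor)}{E_k(\lfloor x_k\rfloor)}\right|\longrightarrow st .
\]
\end{lemma}

\begin{proof}
Put $\tilde E_k(w)=c_kE_k(w)e^{-s(w-x_k)}$ and $v_k(\zeta)=R_k^{-1}\log|\tilde E_k(x_k+R_k\zeta)|$, with $c_k>0$ chosen so that $v_k(i)=\kappa$. Then $v_k\to\kappa\Im\zeta$ locally uniformly in $\HH$. By \eqref{mono},
\begin{equation}\label{upper}
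v_k(\zeta)\le\kappa|\Im\zeta|+o(1)\quad\text{locally uniformly in }\C .
\end{equation}
It suffices to prove that $\log|\tilde E_k(n_k)|=o(R_k)$ for all integers $n_k=x_k+O(R_k)$. The upper bound is \eqref{upper}.

Suppose that $|\tilde E_k(n_k)|\le e^{-2\eta R_k}$ along a subsequence, with $\eta>0$. Choose $r>0$ with $r(\log L+|s|)<\eta$. Then $|\tilde E_k(n)|\le e^{-\eta R_k}$ for all integers with $|n-n_k|\le rR_k$. Put $\tau=\pi-\kappa$, $\beta=\tau/(2r)$, and
\[
G_k(w)=\frac{\tilde E_k(w)}{\sin\pi w}\exp\Big(-\frac{\beta(w-n_k)^2}{R_k}\Big).
\]
Consider the square with centre $n_k$ and half-side $\lfloor rR_k\rfloor+\frac12$. On its boundary $|\sin\pi w|\ge\frac14e^{\pi|y|}$. Writing $w=n_k+R_k(\xi+i\xi')$ there, we get from \eqref{upper}
\[
R_k^{-1}\log|G_k(w)|\le-\beta\xi^2-|\xi'|(\tau-\beta|\xi'|)+o(1)\le-\beta r^2+o(1).
\]
Let $w_0=n_k+i\epsilon R_k$ with $0<\epsilon<r$. The residue theorem for $G_k(w)/(w-w_0)$ on the square, whose other poles are the integers considered above, gives
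\[
R_k^{-1}\log|G_k(w_0)|\le-\min(\eta,\beta r^2)+o(1).
\]
By the convergence of $v_k$ in $\HH$, the left side tends to $-\tau\epsilon+\beta\epsilon^2$. For small $\epsilon$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flat}]
It is enough to show that every subsequence has a further subsequence along which the conclusion holds. So we pass to subsequences freely. Apply Lemma \ref{interp} to $\delta^j$, obtaining $E_j$, $V_j$ and $\Phi_j$. Then $V_j(n)=\ell_j(n)$, and $V_j\le M+\sigma y$ in $\HH$ with $M$ independent of $j$.

\emph{Step 1: the limit at scale $T_j$.} The functions
\[
h_j(\zeta)=\sigma\Im\zeta+\big(M-V_j(T_j\zeta)\big)/T_j
\]
are harmonic and nonnegative in $\HH$. Since $V_j(iT_j)\ge V_j(0)=-T_j$, the values $h_j(i)$ are bounded. By Harnack's theorem we may assume $h_j\to h$. Then, locally uniformly,
\[
\Phi_j(T_j\zeta)\longrightarrow\Phi_\infty(\zeta)=\sigma-h_y-ih_x .
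\]
The Herglotz representation gives $h=\alpha y+h_0$, with $\alpha\ge0$, $h_0\ge0$ and $h_0(iy)=o(y)$. As $|\nabla h_0(iy)|\le2h_0(iy)/y$, it follows that $\Phi_\infty(iy)\to\sigma-\alpha<\pi$ when $y\to\infty$.

We shall prove that $\Phi_\infty$ takes all its values in
\[
Z=\{\Re w\ge\pi\}\cup\{\Re w\ge0,\ \Im w\in\Lambda\}.
\]
This suffices. Indeed, $0$ is isolated in $\Lambda$, so near $\sigma-\alpha$ the set $Z$ lies in the real axis. By the open mapping theorem, $\Phi_\infty$ is then the real constant $\sigma-\alpha$. Lemma \ref{local}, with centre $0$, scale $T_j$ and $s=0$, gives the proposition.

Fix $\zeta_*\in\HH$, and let $p_j$ be the Poisson kernel of $\HH$ at $T_j\zeta_*$. It has the form $p_j(x)=p(x/T_j)/T_j$ for a fixed probability density $p$. Hence
\begin{equation}\label{transl}
\|p_j(\cdot-x)-p_j\|_{L^1}\to0\qquad\text{for each }x\in\R.
\end{equation}

\emph{Step 2: most local rates are near $\Lambda$.} For an integer $R\ge1$ put
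\[
d_j(x,R)=\dist\Big(\frac{\ell_j(\lfloor x\rfloor+R)-\ell_j(\lfloor x\rfloor)}R,\ \Lambda\Big).
\]
We claim that, along a subsequence,
\begin{equation}\label{rates}
\lim_{R\to\infty}\lim_{j\to\infty}\int d_j(x,R)p_j(x)\,dx=0 .
\end{equation}
Let $Y\subset K\times K\times S^1$ be the closure of the set of triples $(z',z'',(z''-z')/|z''-z'|)$ with $z'\ne z''$. Write $D=\int_0^1Df(z'+t(z''-z'))\,dt$, and define
\[
\tilde f(z',z'',e)=(fz',fz'',De/|De|),\qquad\varphi(z',z'',e)=\log|De| .
\]
Both are continuous on $Y$, since $|De|\ge1/L$ there.

Let $\nu_j$ be the law of the triple determined by $(f^{\lfloor x\rfloor}z,f^{\lfloor x\rfloor}z^j)$ when $x$ has density $p_j$. We may assume $\nu_j\to\nu$. By \eqref{transl}, $\nu$ is $\tilde f$-invariant. The inner limit in \eqref{rates} equals $\int\dist(S_R,\Lambda)\,d\nu$, where $S_R=\frac1R\sum_{0\le n<R}\varphi\circ\tilde f^n$.

By Birkhoff's theorem, $S_R$ converges $\nu$-almost everywhere. Where $z'\neq z''$,
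\[
R\,S_R=\log\big(|f^Rz''-f^Rz'|/|z''-z'|\big),
\]
so the limit is $0$ by Poincar\'e recurrence. Where $z'=z''$, we have $R\,S_R=\log|Df^R(z')e|$. By Oseledets' theorem, the limit is then an exponent of an ergodic component of the first marginal of $\nu$. In case (ii) this exponent lies in $\Lambda$. In case (i) the first marginal is the measure for which $z$ is generic, as one sees by approximating $p$ in $L^1$ by step functions; so the exponent again lies in $\Lambda$. Dominated convergence gives \eqref{rates}.

\emph{Step 3: at most places $\Phi_j$ is nearly constant.} Put $\Psi_j=1/(1+\Phi_j)$, so that $|\Psi_j|\le1$ in $\HH$. Define
\[
H_j(R)=\int|\Psi_j(x+iR)|^2p_j(x)\,dx,
\]
\[
\Delta_j(x,R)=\int\big|\Psi_j(x+Rt+iR)-\Psi_j(x+2iR)\big|^2\frac{dt}{\pi(1+t^2)} .
\]
By Poisson's formula, $\Psi_j(x+2iR)$ is the mean of $\Psi_j(x+Rt+iR)$ for this measure. So $\Delta_j$ is a variance, and \eqref{transl} gives, for fixed $R$,
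\[
\int\Delta_j(x,R)p_j(x)\,dx=H_j(R)-H_j(2R)+o(1).
\]
By a diagonal argument, assume that $H_j(2^k)$ converges for each $k$. The limits are nonincreasing in $k$ and lie in $[0,1]$. Therefore
\begin{equation}\label{var}
\lim_{k\to\infty}\lim_{j\to\infty}\int\Delta_j(x,2^k)p_j(x)\,dx=0 .
\end{equation}

\emph{Step 4: $\Phi_\infty(\zeta_*)\in Z$.} Let $Z'$ be the image of $Z\cup\{\infty\}$ under $w\mapsto1/(1+w)$. It is a compact subset of $\C$ containing $0$. Its complement is connected, because every point outside $Z$ is joined to $\{\Re w<0\}$ by a horizontal segment avoiding $Z$.

Suppose that $\psi_*=1/(1+\Phi_\infty(\zeta_*))$ is not in $Z'$. By Runge's theorem there is a polynomial $P$ with $P(\psi_*)=1$ and $|P|\le\frac14$ on $Z'$. Let $C_P$ be the maximum of $|P|$ on the closed unit disc. For fixed $R$, Poisson's formula gives
\[
\int P\big(\Psi_j(x+2iR)\big)p_j(x)\,dx=P\big(\Psi_j(T_j\zeta_*+2iR)\big)\longrightarrow1 .
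\]
So for large $j$, the set where $|P(\Psi_j(x+2iR))|\ge\frac12$ has $p_j$-measure at least $1/(4C_P)$. This bound does not depend on $R$.

Put $R_k=2^k$. By \eqref{rates} and \eqref{var}, we can choose $j=j(k)$ and $x_k\in\R$ such that
\[
\big|P\big(\Psi_j(x_k+2iR_k)\big)\big|\ge\tfrac12,\qquad\Delta_j(x_k,R_k)\to0,\qquad d_j(x_k,R_k)\to0 .
\]
By Montel's theorem we may assume that $\Psi_j(x_k+R_k\zeta)$ converges locally uniformly in $\HH$. By the second relation, the limit is constant on the line $\Im\zeta=1$, hence everywhere. By the first, this constant is not in $Z'$; in particular it is not $0$.

Thus $\Phi_j(x_k+R_k\zeta)$ converges to a constant $\kappa+is\notin Z$ with $\kappa\ge0$. This means $\kappa<\pi$ and $s\notin\Lambda$. Lemma \ref{local} with $t=1$ gives $d_j(x_k,R_k)\to\dist(s,\Lambda)>0$, which contradicts the third relation. Hence $\Phi_\infty(\zeta_*)\in Z$, and the proof is complete.
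\end{proof}

\end{document}
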